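# Overbinding by pair potentials and multibody repulsion in three-dimensional hard active Brownian particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of soft active Brownian particles indicate that the dilute-limit pair potential underestimates their attraction, and that multibody effects supply the remainder. We prove that for hard cores at high activity the pair potential fails by an unbounded amount, and in the opposite direction. For every particle number $N\ge10$, the multibody free energy is repulsive and diverges with the Péclet number. For large $N$ it is at least $3k_BT\ln\mathrm{Pe}$ per particle to leading order. When the potential is cut off near contact this value is exact, and the pair model condenses at any fixed density. At fixed persistence and vanishing translational noise, we also show that no refitted pair potential of finite range removes the divergence. The key step is a proof that finite active clusters break up in a time logarithmic in $\mathrm{Pe}$.

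---

Condensation of an equilibrium fluid can usually be traced to attraction between pairs of molecules. Self-propelled particles undergo motility-induced phase separation (MIPS) without any cohesive force [1]. This has prompted attempts to describe active Brownian particles (ABPs) by an effective pair attraction [2,3].

Turci and Wilding [4] tested this idea in simulations of soft ABPs. They found the potential measured from two isolated particles too weak to produce phase separation. They also found an additional multibody attraction for $N\gtrsim12$, which they attributed to caging. Multibody terms were later shown to drive MIPS within an approximate model in infinite dimension [5]. On the other hand, density-dependent pair potentials can be fitted to the radial distribution function in two dimensions [6].

For hard cores, two active particles acquire a sticky contact peak [7], and the Baxter model has been used to describe dilute active colloids [8]. Equilibrium sticky spheres are known to be singular: clusters with redundant contacts have divergent weights [9,10], which favours the solid [11]. To our knowledge, the corresponding weights in the three-dimensional active system have not been determined.

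In this Letter we bound these weights for every $N$, directly from the dynamics. This fixes the sign and leading behaviour of the multibody free energy introduced in Ref. [4]. All proofs are in the Supplemental Material.

We consider hard spheres of unit diameter and unit propulsion speed,

$$
d\mathbf r_i=\mathbf u_i\,dt+\sqrt{2D}\,d\mathbf B_i+\tfrac12\sum_{j\ne i}\mathbf n_{ij}\,d\Lambda_{ij}. \tag{1}
$$

Here $\mathbf n_{ij}$ is the unit vector from $j$ to $i$, and the push $\Lambda_{ij}$ increases only while the two spheres touch. The orientations diffuse independently with coefficient $\varepsilon=1/\mathrm{Pe}\le1$, and $0<D\le\varepsilon/3$. We treat two limits:

- **I.** $\mathrm{Pe}\to\infty$. This includes the relation $D=1/(3\mathrm{Pe})$ used in Ref. [4].
- **II.** $D\to0$ at any fixed $\mathrm{Pe}$.

Put $\lambda=2+\ln\mathrm{Pe}$ and fix a cutoff $R>1$. The particles occupy a periodic cube of side $L=K\lambda$ and volume $V$, where $K\ge K_0(N,R)$ is a sufficiently large constant. Positive constants $c,C$ may depend on $N,R,K$, and in limit II on $\mathrm{Pe}$. All statements hold sufficiently far into the limit concerned.

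Following Ref. [4], we use the smallest interparticle distance $r_{\min}$. We define the plateau value $f_N$ in cumulative form,

$$
f_N=\frac{\mathrm{Prob}(r_{\min}>R)}{\mathrm{Prob}^{\rm ideal}(r_{\min}>R)},
$$

and write $f_N^a$ for its value in the active steady state. Two active particles give the pair potential, in units of $k_BT$:

$$
e^{-W_2(r)}=g(r)=\frac{P_2(r)}{f_2^a\,P_2^{\rm ideal}(r)},\qquad 1\le r\le R,
$$

where $P_2$ is the probability density of their distance. The *pair model* is the equilibrium system of hard spheres with this potential, set to zero beyond $R$. If $Z_N$ is its configurational integral, then $f_N^p=V^N/Z_N$. The free energy due to all multibody terms is

$$
\Delta F_N=\ln\left(f_N^a/f_N^p\right).
$$

It is negative for extra attraction and positive for repulsion.

We first show that the pair potential is sticky. With $\phi_D(r)=1+D^{-1}e^{-(r-1)/D}$,

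$$
\lambda^{-C}\phi_D(r)\le g(r)\le\frac{\lambda^C}{D},\qquad \int_1^Rg\,dr\le\lambda^C. \tag{2}
$$

The well thus has width of order $D$ and depth about $\ln(1/D)$. Its integrated strength grows at most logarithmically, yet it is enough to condense the pair model.

**Theorem 1.** *There is an absolute constant $b>1$ with the following property. Put $r_*=(1+b)/2$ and assume that*

$$
R\le r_*\ \text{ in limit I},\qquad R\ \text{ arbitrary in limit II}. \tag{3}
$$

*Fix $W_2$, and place the pair model in a hard cubic container at number density $0<\rho<\sqrt2$. With probability tending to one in the thermodynamic limit, the fraction of particles with fewer than twelve neighbours within distance $b$ is at most*

$$
C_\rho\,\frac{\ln\lambda}{\ln(1/D)}.
$$

This fraction vanishes in both limits. As a consequence, almost every observation window of fixed size is either empty or filled, meaning that each of its points lies within $b$ of a particle centre. At low density the local density is therefore bimodal.

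We now compare the two systems at fixed $N$. For a connected, non-collinear cluster of $N$ spheres with $n_c$ contacts, let

$$
s=n_c-(3N-6)
$$

be its number of excess contacts.

**Theorem 2.** *In both limits, for every $N$ and $R$,*

$$
c\le f_N^a\le C. \tag{4}
$$

*If some $N$-particle cluster has $s$ excess contacts, then*

$$
\Delta F_N\ge s\ln(1/D)-C\ln\lambda. \tag{5}
$$

*Under condition (3), also*

$$
\Delta F_N\le3N\ln(1/D)+C\ln\lambda. \tag{6}
$$

Clusters with $s\ge1$ exist for every $N\ge10$ [12]. To see this, take a strip of the square lattice two particles wide, with a particle above and below each square. Two squares give 10 particles and 25 contacts, and each particle that continues the strip adds at least three contacts.

A sphere in a close-packed cage of twelve has $n_c=36$ and $s=3$. With the noise relation of Ref. [4], this gives

$$
f_{13}^a/f_{13}^p\ge \mathrm{Pe}^3/(\ln\mathrm{Pe})^C .
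$$

Blocks of the fcc lattice have $s=3N-O(N^{2/3})$. Under condition (3), taking $N\to\infty$ after either limit therefore gives

$$
\frac{\Delta F_N}{N\ln(1/D)}\longrightarrow3 .
$$

The mechanism is as follows. The pair model gains a factor $1/D$ from every contact, including those that cost no further entropy. The active system has no such gain: by Eq. (4), it is fully dispersed for a finite fraction of the time. For an open set of orientations, its only force-balanced clusters are chains, and these buckle in a time of order $\ln\mathrm{Pe}$. A related rotational instability of frictionless active clusters has been observed in simulations [13].

One might hope to repair the description by refitting the potential. In limit II this is impossible.

**Theorem 3.** *In limit II, let $p$ be the active configurational density. Let $q$ be the Gibbs density of hard spheres with any isotropic pair potential of range $R$, which may depend on $N,L,\mathrm{Pe}$ and $D$. If some $N$-particle cluster has $s$ excess contacts, then*

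$$
\operatorname*{ess\,sup}\left|\ln\frac pq\right|\ge\frac{s\ln(1/D)}{N(N-1)+1}-C .
$$

In conclusion, the multibody terms of hard ABPs are unbounded, and their net effect in a finite system is to undo the binding predicted by the pair potential. This does not conflict with the data of Ref. [4], which concern soft cores at finite activity. It shows that the multibody attraction seen there does not persist in the hard-core, high-activity limit. Our results are asymptotic and do not cover soft cores. They do not prove MIPS, and Theorem 1 does not assert a sharp transition at finite $\mathrm{Pe}$. Removing the restriction on $R$ in limit I from Theorem 1 and Eq. (6) remains open.

---

## Supplemental Material

### S1. Reflection

Call $\mathbf r_i(0)+\int_0^t\mathbf u_i\,dt'+\sqrt{2D}\,\mathbf B_i(t)$ the *input* of Eq. (1). The non-overlapping configurations satisfy uniform exterior-sphere and interior-cone conditions [14]. On such a domain each continuous input has a unique reflected path. This path depends continuously on the input, uniformly on bounded time intervals [15]. We always take $L\ge4NR$, so contacts cannot wind around the box and these facts apply there too.

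In any steady state the orientations are independent and uniform, because they evolve autonomously. Also $\mathrm{Prob}^{\rm ideal}(r_{\min}>R)\ge1/2$, which gives the upper bound in Eq. (4).

### S2. Break-up of clusters in limit I

Choose rationally independent numbers $\omega_1,\dots,\omega_N$ and reference orientations

$$
\mathbf u_i^*=(\sin\alpha\omega_i,\,0,\,\cos\alpha\omega_i),
$$

with $\alpha$ small and fixed. Disjoint sets of particles then have different mean orientations.

Consider any $n\ge2$ of the particles, isolated in $\mathbb R^3$. Let $x$ be their positions relative to the centre of mass, and let $\mathbf v_i=\mathbf u_i-\bar{\mathbf u}$. Define

$$
E(x)=\sum_i\mathbf v_i^*\cdot\mathbf r_i .
$$

The noise-free path with orientations $u^*$ is Lipschitz, by the exterior-sphere condition. At almost every time the reaction is orthogonal to the velocity, so $\dot E=|\dot x|^2$.

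**Lemma 1.** *For small $\alpha$ the noise-free motion has at most $n!$ equilibria. Each is a nearly straight chain with only consecutive contacts. In chain order, its bonds $\mathbf q_k=\mathbf r_{k+1}-\mathbf r_k$ point along $\mathbf S_k=\mathbf v_1+\dots+\mathbf v_k$ and carry the forces $|\mathbf S_k|>0$.*

*Proof.* At equilibrium, $\mathbf v_i+\sum_j\mu_{ij}\mathbf n_{ij}=0$, with $\mu_{ij}\ge0$ supported on contacts. The force-bearing contacts connect all particles, since no proper subset has $\sum\mathbf v_i=0$. Multiplying by $\mathbf r_i$ and summing gives

$$
\sum_{i<j}\mu_{ij}\,\mathbf n_{ij}\otimes\mathbf n_{ij}=-\sum_i\mathbf v_i\otimes\mathbf r_i .
$$

The trace shows that $\mu/\alpha$ is bounded. Take a convergent subsequence as $\alpha\to0$. Since $\mathbf v_i/\alpha\to(\omega_i-\bar\omega)\mathbf e_x$, the $yy$ and $zz$ components force every limiting force-bearing contact to lie along $\mathbf e_x$. These contacts still connect all particles, so the limit is a straight chain.

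For small $\alpha$, therefore, only consecutive particles touch. Force balance on the first $k$ particles then determines bond $k$ and its force. ∎

We write $O_P(\lambda)$ for a random time whose ratio to $\lambda$ is bounded in probability as $\varepsilon\to0$, uniformly in $D$ and in the initial states considered.

Call a realization *calm* if two conditions hold up to time $\varepsilon^{-1/2}$: the orientations change by at most $\varepsilon^{1/8}$, and the translational noise varies by at most $\varepsilon^{1/8}$ in each unit interval. This has probability tending to one.

The next lemma is a constrained version of the logarithmic exit from a saddle [16].

**Lemma 2.** *There is $\Theta_0>0$ such that the following holds for every small $\delta$. If $x$ starts within $\delta$ of an equilibrium $x_*$, and $u$ within $\delta$ of $u^*$, then after a time $O_P(\lambda)$ we have $E\ge E(x_*)+\Theta_0/2$. Meanwhile $x$ stays within a bounded distance of $x_*$.*

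*Proof.* Let $h_k=|\mathbf q_k|-1$, and let $\mathcal M$ be the manifold on which all $h_k$ vanish. The gradients $\nabla h_k$ are independent, and pushes act along them. Let $\pi x$ be the nearest point of $\mathcal M$ and $d=|x-\pi x|$. Using the current orientations in $\mathbf S_k$, define

$$
\Theta(x,u)=\sum_k\left[\,|\mathbf S_k|-\mathbf S_k\cdot\mathbf q_k(\pi x)\right]\ge0 .
$$

On $\mathcal M$ this equals $\sum_i\mathbf v_i\cdot\mathbf r_i$ minus its minimum, and that minimum is nondegenerate.

We work in a small fixed region $\Theta\le\Theta_0$, $d\le d_0$. There only chain contacts occur, and the normal part of $v$ at $\pi x$ is $-\sum_k\mu_k\nabla h_k$ with all $\mu_k\ge c$. The function $\psi=|x|^2$ satisfies $\nabla\psi\cdot\nabla h_k=2$ at contact.

*The gaps close.* Taylor expansion gives $\nabla h_k\cdot(x-\pi x)=h_k(x)+O(d^2)$, with the gradient taken at either $x$ or $\pi x$. Since $h_k\ge0$ and $\sum h_k\ge cd$, the drift of $d$ is at most $-c+CD/d$. Its derivative along a push is $O(d)$.

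As in Ref. [17], replace $d$ by $d\,e^{-A_1\psi}$ with $A_1$ large. Pushes cannot increase this quantity. For $CD\le d\le d_0$, with $d_0$ small, its drift is at most $-c$ and its quadratic variation grows at rate at most $CD$.

Comparison with reflected Brownian motion with negative drift now gives two bounds, with probability tending to one. We have $d\le C\delta$ throughout, and $d\le\varepsilon^{3/4}$ after time 1. Both hold until $\Theta$ reaches $\Theta_0$ or time reaches $\varepsilon^{-1/2}$.

*The chain buckles.* Suppose $d\le\varepsilon^{3/4}$. The differential of $\pi$ is the tangential projection up to $O(d)$. Hence

$$
v\cdot\nabla_x\Theta\ge c\,\Theta-Cd\sqrt\Theta,\qquad |\nabla h_k\cdot\nabla_x\Theta|\le Cd\sqrt\Theta .
$$

Let $\mathcal N=D\Delta_x+\varepsilon\Delta_u$. Where $\Theta=0$ its Hessian is nonnegative. There $\Delta_u\Theta\ge c$, because a suitable rotation of $\mathbf u_1$ turns $\mathbf S_1$ at first order. By smoothness,

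$$
\mathcal N\Theta\ge\varepsilon\,(c-C\sqrt\Theta),\qquad |\nabla_x\Theta|^2+|\nabla_u\Theta|^2\le C\Theta .
$$

Now put

$$
\Psi=\ln(\Theta+A_2\varepsilon)+\varepsilon^{1/8}\psi .
$$

Its derivative along a push is at least $2\varepsilon^{1/8}-C\varepsilon^{1/4}>0$. Its drift is at least

$$
\frac{c(\Theta+\varepsilon)-C\varepsilon^{3/4}\sqrt\Theta-C\Theta/A_2}{\Theta+A_2\varepsilon}-C\varepsilon^{1/8}.
$$

Since $2\varepsilon^{3/4}\sqrt\Theta\le\varepsilon^{1/4}(\Theta+\varepsilon)$, this exceeds a positive constant for $A_2$ large and $\varepsilon$ small. The range of $\Psi$ has length at most $C\lambda$. By optional stopping, $\Theta$ reaches $\Theta_0$ in time $O_P(\lambda)$. At that time $E\ge E(x_*)+\Theta_0-C\delta$. ∎

**Lemma 3.** *There is an open neighbourhood $\mathcal O$ of $u^*$ with the following property. For each $\theta>0$, all sufficiently large $J$, and then all sufficiently small $\varepsilon$,*

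$$
|\mathbf r_i(t)-\mathbf r_i(0)-t\,\mathbf u_i(0)|\le\theta T\qquad\text{for all }i\text{ and }t\le T=J\lambda,
$$

*with probability at least $1-\theta$. This holds for every isolated subset of the particles, uniformly in the initial positions and for $u(0)$ in compact subsets of $\mathcal O$.*

*Proof.* Fix $\delta\ll\Theta_0$. Every configuration splits into groups of bounded diameter that are too far apart to meet in unit time. Continuity of reflection is therefore uniform over all configurations on unit intervals. On calm realizations, with $\mathcal O$ small, each particle consequently moves at most $C_0$ per unit time.

Outside the $\delta$-neighbourhoods of the equilibria, the noise-free motion increases $E$ by at least $c$ in unit time. For a single group this follows from compactness. For several groups it follows from their different mean velocities. After shrinking $\mathcal O$, the same holds on calm realizations.

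Divide the evolution into steps. Away from the equilibria take a unit step, and near one apply Lemma 2. Every step increases $E$ by at least $c$, and $E$ varies by at most $C$ within a step. Each equilibrium is used at most once, because its step ends above the values of $E$ in its neighbourhood. Thus, up to time $\varepsilon^{-1/2}$ and for $M\ge1$,

$$
\text{time spent with }|E|\le M\ \le\ CM+O_P(\lambda). \tag{S1}
$$

We now use induction on $n$, the case $n=1$ being immediate. Choose $M=J'\lambda$ so that the lemma holds for all smaller subsets with tolerance $\theta'$. Divide $[0,T]$ into windows of length $M$.

If the diameter at the start of a window exceeds $n(2C_0M+1)$, the system splits into two groups that do not meet during that window. By induction, the expected deviation from free flight in that window, on calm realizations, is at most $C\theta'M$.

In every other window $|E|\le CM$. By Eq. (S1), these windows contribute a total deviation of at most $CM+O_P(\lambda)$, with constants independent of $J$.

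Choose $\theta'$ small and then $J$ large. Markov's inequality completes the induction. ∎

**Proof of Eq. (4) in limit I.** In the steady state, $u(0)$ lies in a fixed small compact neighbourhood of $u^*$ with probability at least $c$. All relative speeds then exceed some $c_1>0$.

In each coordinate direction the box has an empty slab of width at least $L/N$. Choose $K_0$ so that $L/N>2C_0T+R$. Cutting along these slabs, the calm evolution up to time $T$ is the evolution in $\mathbb R^3$.

On the event of Lemma 3, each pair is within $R$ for a time at most $2(R+2\theta T)/c_1$. For small $\theta$ these times sum to less than $T/2$. Stationarity gives $\mathrm{Prob}(r_{\min}>R)\ge c$. ∎

### S3. Steering in limit II

At fixed $\mathrm{Pe}$, the orientations can switch arbitrarily quickly with positive probability. Over a bounded time, the input therefore follows any motion with speeds at most one, to any fixed tolerance, with probability at least $c$. This is uniform in $D$ and the initial state.

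Order the particles cyclically by their first coordinate. Interpolate the gaps between these coordinates linearly to $L/N$, leaving the other coordinates fixed. Each separation along $\mathbf e_x$ then stays above the smaller of its initial value and $L/N$. The motion therefore creates no overlap.

These motions form a compact family. By continuity of reflection, with probability at least $c$ all separations along $\mathbf e_x$ exceed $3R$ at a fixed time. This proves Eq. (4) in limit II.

### S4. The pair potential

**Lemma 4.** *Start with $r_{\min}>R$ and select a pair, say $1,2$. Stop when $\Lambda_{12}$ has grown by $1/4$, when another pair comes within $R$, or at a fixed time, whichever is first. Let $p_0$ be the probability of the first alternative. For $1<r\le R$, the expected time per unit distance spent at $r_{12}=r$ is at least $c\,p_0\,\phi_D(r)$.*

*Proof.* Before stopping, $r_{12}$ has drift at least $-2$, diffusion coefficient $2D$ and push $d\Lambda_{12}$. Take $\Phi'(z)=e^{(z-r)/D}$ for $z<r$, and $\Phi'(z)=0$ for $z>r$. Below $r$ the drift of $\Phi(r_{12})$ is nonnegative.

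Let $\ell(r)$ be the occupation density, and put $\eta=e^{-(r-1)/D}$. The Itô–Tanaka formula gives

$$
2D\langle\ell(r)\rangle\ge\eta\,\langle\Lambda_{12}\rangle+\langle\Phi_{\rm start}-\Phi_{\rm end}\rangle .
$$

The path starts where $\Phi$ is maximal, and with probability $p_0$ it ends at contact. The right side is thus at least $p_0[\eta/4+D(1-\eta)]$. ∎

Let $Q_N(r)$ be the stationary probability density for exactly one pair to be within $R$, at distance $r$.

*Limit II.* After the motion of S3, select two particles adjacent along $\mathbf e_x$. Align their other coordinates, and steer their inputs together until they coincide. Their push must reach $1/4$, while all other pairs remain beyond $R$. Lemma 4 and stationarity give

$$
Q_N(r)\ge c\,\phi_D(r). \tag{S2}
$$

*Limit I, $N=2$.* Here Lemma 1 holds for any $\mathbf u_1^*\ne\mathbf u_2^*$, and hence so does Lemma 3. Choose $\mathbf u_1^*-\mathbf u_2^*=\mathbf e_x$. The pair then separates beyond $R$ within time $C\lambda$, with probability at least $1/2$.

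Put $m=\lceil20L\rceil$ and $\mathbf w_0=(1,m^{-1},m^{-2})$. A line with velocity $\mathbf w_0$ passes within $1/8$ of every point of the box in time $t_1=L(m^2+1)$. Indeed, its successive returns to a plane normal to $\mathbf e_x$ match both transverse coordinates to within $L/m$.

With probability at least $ct_1^{-3}$, the orientations start near $u^*$ with $|\mathbf u_1-\mathbf u_2-\mathbf w_0|\le1/(16t_1)$. Since $t_1\le\lambda^C$, the relative input after separation then stays within $1/8$ of such a line, with probability tending to one. The push must therefore reach $1/4$. Lemma 4 and stationarity give

$$
Q_2(r)\ge\lambda^{-C}\phi_D(r).
$$

**Proof of Eq. (2).** The lower bound follows from these estimates and Eq. (4). The integral bound follows from normalization, Eq. (4) and $V\le\lambda^C$.

For the remaining bound, use the fact that the stationary radial flux vanishes:

$$
2D\,g'(r)=g(r)\,\big\langle(\mathbf u_1-\mathbf u_2)\cdot\mathbf n_{12}\,\big|\,r\big\rangle .
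$$

Thus $|(\ln g)'|\le1/D$. Integrating over an interval of length $D$ gives $g\le\lambda^C/D$. ∎

In limit II we also need

$$
g(r)\le C\qquad\text{for }r\ge r_* . \tag{S3}
$$

The free relative motion at $D=0$ satisfies Hörmander's condition: brackets of rotations with the drift generate all translations. Its transition density and the first derivatives of that density are therefore bounded by $Ct^{-\nu}e^{-c\,\mathrm{dist}^2/t}$ for $t\le1$ and some $\nu$ [18]. Positive $D$ only convolves the kernel with a Gaussian, so bounds of this form hold uniformly in $D$.

Multiply the stationary density by a smooth cutoff that vanishes near contact and equals one beyond $(1+r_*)/2$. The product solves the free stationary equation with a source, which is a first-order operator applied to the density and supported where the cutoff varies. Apply Duhamel's formula over unit time and move the derivative onto the kernel. The density has unit mass, and the source stays a fixed distance from the region $r\ge r_*$. This proves Eq. (S3).

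### S5. Partition functions

Write $\gamma$ for the pair Boltzmann factor. It is zero below 1, equal to $g$ up to $R$, and one beyond $R$.

**Proof of Eq. (5).** Dilate the cluster by $1+D/2$, move it rigidly, and displace each particle by at most $D/5$. No overlap occurs, and every original contact has a gap in $(0,D)$.

The rigid motions form a six-dimensional manifold, so these configurations have volume at least $cD^{3N-6}$. By Eq. (2), their weight is at least $\lambda^{-C}D^{-n_c}$. Hence

$$
Z_N\ge\lambda^{-C}D^{-s}. \tag{S4}
$$

Combine this with $V^N\le\lambda^C$ and Eq. (4). ∎

**Proof of Theorem 3.** Let $\Delta$ be the essential supremum, assumed finite. Let $\tilde\gamma$ and $\tilde Z$ be the Boltzmann factor and configurational integral of $q$. Comparing the probabilities of $r_{\min}>R$, and using Eq. (4), gives

$$
ce^{-\Delta}\le\tilde Z^{-1}\le Ce^{\Delta}.
$$

Under $q$, the density for exactly one pair to be within $R$, at distance $r$, is at most $C\tilde\gamma(r)/\tilde Z$. Equation (S2) therefore implies $\tilde\gamma\ge ce^{-2\Delta}\phi_D$ almost everywhere on $(1,R)$.

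The argument for Eq. (S4) now gives $\tilde Z\ge ce^{-N(N-1)\Delta}D^{-s}$. Compare this with $\tilde Z\le Ce^\Delta$. ∎

The upper bounds require a geometric lemma. For a set $U$ of unit vectors and a direction $\mathbf e$, consider subsets whose members all have $\mathbf e\cdot\mathbf n<-a$ and whose Gram determinant exceeds $a$. Let $\kappa_a(U,\mathbf e)\le3$ be the largest size of such a subset.

**Lemma 5.** *There is $a>0$ such that any $z$ unit vectors with mutual angles at least $\pi/3-a$ have these properties:*

1. *$z\le12$.*
2. *If $z=12$, then $\kappa_a=3$ for every $\mathbf e$.*
3. *If $z\le11$, the average of $\kappa_a$ over $\mathbf e$ is at least $z/2-3+a$.*

*Proof.* First take $a=0$, so that $\kappa_0$ is the rank of the vectors in the open lower hemisphere. The sphere holds at most twelve vectors [19]. A closed hemisphere holds at most nine. The nine-point arrangement is unique, with six vectors on the rim and three linearly independent ones inside [20].

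An open half of a great circle holds at most three vectors. So $k$ vectors in an open hemisphere have rank at least $\min(k,2)$, and rank three if $k\ge4$.

If $z=12$, the open lower hemisphere contains at least three vectors. If it contains exactly three, the closed upper hemisphere contains nine, six of them on the rim. The closed lower hemisphere then also contains nine, so the three are independent. This proves property 2.

Now let $z\le11$, and take $\mathbf e$ with no vector on the rim. Each side contains $k\le8$ vectors. For $k=0,\dots,8$, the excess of $k$ over the rank is at most

$$
0,\,0,\,0,\,1,\,1,\,2,\,3,\,4,\,5 .
$$

Thus $z-\kappa_0(\mathbf e)-\kappa_0(-\mathbf e)\le6$, with equality possible only for the split $8+3$. Along a generic path from $\mathbf e$ to $-\mathbf e$, the count changes in unit steps, so other splits occur on an open set. The average of $\kappa_0$ therefore strictly exceeds $z/2-3$.

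If the lemma failed along a sequence $a\to0$, we could extract a limiting set $U$, and for property 2 a limiting direction. The inequalities defining $\kappa_a$ are strict, so $\liminf\kappa_a\ge\kappa_0$. Together with Fatou's lemma, this contradicts the case $a=0$. ∎

Choose $b>1$ close enough to one that vectors with lengths in $[2-b,b]$ and mutual distances at least $2-b$ subtend angles at least $\pi/3-a$.

Partition space into cubic cells of a small fixed side, at most $(b-1)/8$. Each cell contains at most one particle centre. For an allowed pattern of $N$ occupied cells, *link* two cells if their centres are within $r_*+(b-1)/4$. All particle pairs within $r_*$ are linked, and all linked pairs are within $b$.

Let $n_\ell\le6N$ be the number of links, and let $N'$ count the cells with fewer than twelve links. Apply Lemma 5 to the link directions $U_i$ at each cell, and average over $\mathbf e$. Some generic direction satisfies

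$$
\sum_i\kappa_a(U_i,\mathbf e)\ge n_\ell-3N+aN' .
$$

Integrate over the particles in decreasing order of cell height along $\mathbf e$. For particle $i$, use its distances to the $\kappa_a$ selected lower neighbours as coordinates, supplemented by linear ones. On a small cell this map is injective, with Jacobian at least $c$.

By Eq. (2), each selected link then contributes at most $\lambda^C$, and every other link at most $\lambda^C/D$. Under condition (3), the unlinked pairs contribute at most $C^N$, using Eq. (S3) in limit II. The weight of the pattern is therefore at most

$$
\lambda^{CN}D^{-3N+aN'}, \tag{S5}
$$

where now $C$ does not depend on $N$ for a given $W_2$.

**Proof of Eq. (6).** Links cannot wind around the periodic box, so Eq. (S5) applies there. At fixed $N$ there are at most $\lambda^C$ labelled patterns. Hence $Z_N\le\lambda^CD^{-3N}$, and Eq. (4) gives the claim. ∎

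**Proof of Theorem 1.** For small $D$ and large $N$, the container holds an fcc block of spacing $1+D/2$ with $6N-O(N^{2/3})$ neighbouring pairs. Displacing each particle by at most $D/5$ gives

$$
Z_N/N!\ge\lambda^{-CN}D^{-3N+CN^{2/3}} .
$$

There are at most $(C/\rho)^N$ unlabelled patterns. By Eq. (S5),

$$
\mathrm{Prob}(N'\ge\delta N)\le(C/\rho)^N\lambda^{CN}D^{\,a\delta N-CN^{2/3}} .
$$

This vanishes exponentially in $N$ for $\delta=C_\rho\ln\lambda/\ln(1/D)$ with $C_\rho$ large. Each particle with twelve links has twelve neighbours within $b$. ∎

Finally, we justify the statement about observation windows. By property 1 of Lemma 5, a particle with twelve neighbours has one at an angle less than $\pi/3$ from any given direction. It therefore cannot be the nearest particle to a point more than $b$ away.

Consider a ball lying farther than $2b$ from every particle with fewer than twelve neighbours. Within it, the distance to the nearest particle never lies between $b$ and $2b$. By continuity, the ball is either filled or empty. For balls of fixed radius, Theorem 1 shows that the excluded positions occupy a vanishing fraction of the container.
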